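\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\Funiv}{\mathscr{F}_{\mathrm{univ}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
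\newtheorem{remark}[theorem]{Remark}

\title[Moments of the number of integral points]{A short proof that the second moment of the number of integral points on elliptic curves is bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alp\"oge and Ho proved that, for elliptic curves over a number field ordered by height, the number of $S$-integral points has bounded $\kappa$-th moment whenever $0<\kappa\le\log_2 5$. We give a short proof of their theorem, endpoint included, with no class group factor and a better dependence on $S$. We bound the number of $S$-integral points by a constant multiple of $2^{\mathrm{rank}}+1.9^{\mathrm{rank}}W$, where $W$ is an elementary weight with bounded moments. Since the weight does not multiply $2^{\mathrm{rank}}$, it is enough to quote the average size of the $5$-Selmer group, and no orbits have to be parametrized or counted.
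\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Alp\"oge and Ho \cite{AH} on moments of the number of integral points on elliptic curves. As in their work, the theorem comes from averaging a bound for a single curve. Our bound has a shape that makes the averaging elementary.

Let $K$ be a number field and $S$ a finite set of its places that includes the infinite ones. For $A,B\in\cO_K$ with $\Delta:=-16(4A^3+27B^2)\ne0$, let $\cE=\cE_{A,B}$ be the affine model $y^2=x^3+Ax+B$. Write $E$ for the corresponding elliptic curve, $j$ for its $j$-invariant, and $r$ for the rank of $E(K)$. With $h$ the absolute logarithmic height, put
\[
\omega:=\#\{\p:\p^2\mid\Delta\},\qquad \ell:=1+h(A)+h(B),\qquad J:=1+h(j),\qquad W:=2^{29\omega}\,\ell/J.
\]

\begin{theorem}\label{thm:additive}
With an implied constant depending only on $K$,
\[
|\cE(\cO_{K,S})|\ll 2^{168|S|}\bigl(2^r+1.9^r\,W\bigr).
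\]
\end{theorem}

The construction used for Theorem \ref{thm:additive} also recovers, and sharpens, the two pointwise bounds of \cite{AH}.

\begin{theorem}\label{thm:uniform}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $S$ contains every prime whose square divides $\Delta$, then $|\cE(\cO_{K,S})|\le 2^r\,7^{96|S|+2}$.
\item If $K=\Q$, then
\[
|\cE(\Z)|\ll 2^r\prod_{p^2\mid\Delta}\min\left(4\left\lfloor\frac{\ord_p\Delta}{2}\right\rfloor+1,\ 7^{96}\right).
\]
\end{enumerate}
\end{theorem}

In \cite[Theorems 1.1 and 1.2]{AH}, the bound in (i) is $2^r\,7^{256|S|+128}|\Cl(\cO_{K,S})[2]|$, and (ii) has $7^{128}$ in place of $7^{96}$.

The tools we use have a long history. Siegel \cite{Sie} passed from integral points to a three-term linear equation by taking square roots. Evertse and Silverman \cite{ES} made this quantitative, and Chi, Lai and Tan \cite{CLT} combined division by $2$ with the unit equation to get bounds in terms of the rank. Roth's theorem and the repulsion between integral points appear in work of Silverman \cite{Sil87} and Gross--Silverman \cite{GS}. Helfgott and Venkatesh \cite{HV} combined the repulsion with sphere packing, at the cost of a constant factor for every bad prime. Apart from \cite{AH}, the closest work is that of Alp\"oge \cite{Alp}. He bounded the moments of order below $\log_3 5$ over $\Q$, using sphere packing for points of moderate height and Roth's theorem, in each coset of $3E(\Q)$, for points of large height. We follow the same plan, with cosets of $2E(K)$.

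\medskip

Let $\Funiv$ be the family of all the models $\cE_{A,B}$ over $\cO_K$, ordered by
\[
H(A,B):=\prod_{\sigma\colon K\hookrightarrow\mathbb{C}}\max\bigl(|\sigma A|^{1/4},|\sigma B|^{1/6}\bigr).
\]
For a unit $\varepsilon$ of $\cO_K$, the pairs $(A,B)$ and $(\varepsilon^4A,\varepsilon^6B)$ have the same height and the same number of $S$-integral points, and we identify them. If $\cO_K^\times$ is infinite, this is needed to make sets of bounded height finite. Otherwise it changes all counts by a bounded factor. For $\FF\subseteq\Funiv$, let $\FF^{\le X}$ be the set of members of height at most $X$. Our main result is the following.

\begin{theorem}\label{thm:moments}
Let $\FF\subseteq\Funiv$ have positive lower density, and let $0<\kappa\le\log_2 5$. Then
\[
\limsup_{X\to\infty}\frac1{|\FF^{\le X}|}\sum_{\cE\in\FF^{\le X}}|\cE(\cO_{K,S})|^\kappa\ll_{\FF}2^{168|S|\kappa}.
\]
The implied constant depends only on $K$ and the lower density of $\FF$.
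\end{theorem}

This contains \cite[Theorem 1.8]{AH}, where the right side is $(7^{256|S|}|\Cl(\cO_{K,S})[2]|)^\kappa$. We do not discuss the separate theorem of \cite{AH} on families with marked points.

\subsection*{Method of proof}

Alp\"oge and Ho attach a binary quartic form to each integral point, and count the resulting forms in a $\mathrm{PGL}_2(K)$-orbit by means of Thue--Mahler equations. Their bound has the shape $2^rC^\omega$. At $\kappa=\log_2 5$ they must therefore average $5^r$ against an unbounded weight. To do so they rework the geometry-of-numbers count of $5$-Selmer elements with weights \cite[\S5]{AH}.

We avoid both the forms and the weighted count. Siegel's construction turns the integral points in a coset of $2E(K)$ into solutions of $a+b=c$ with $abc\mid\Delta$, all in one field of degree at most $24$ over $K$. For points of large height $\Delta$ is negligible, so Roth's theorem bounds their number in each coset independently of $\Delta$. This gives the term $2^r$. The remaining points repel one another, and a volume argument gives the term $1.9^rW$. Finally $1.9^rW\le\max(2^r,W^{14})$, so the rank and the weight can be averaged separately.

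Besides standard facts about heights and reduction, the proof of Theorem \ref{thm:moments} quotes two results: a quantitative Roth theorem (Theorem \ref{thm:roth}) and the unweighted $5$-Selmer average (Theorem \ref{thm:selmer}), which is also an input to \cite{AH}. It does not use \S\ref{sec:unit}, where Theorem \ref{thm:uniform} is proved.

\subsection*{Notation}

Implied constants may depend on $K$, but never on $S$ or the curve. For a place $w$ of a number field $M$ lying over $p\le\infty$, we normalize $\|\cdot\|_w$ to restrict to $|\cdot|_p^{[M_w:\Q_p]/[M:\Q]}$ on $\Q$. Thus $h(t)=\sum_w\log^+\|t\|_w$. The canonical height is $\hh(P)=\frac12\lim4^{-n}h(x(2^nP))$. The roots of $x^3+Ax+B$ are $e_1,e_2,e_3$. Note that $h(e_i)$, $h(\Delta)$ and $J$ are all $O(\ell)$.

\section{Square roots and integral points on elliptic curves}

\subsection{Preliminaries on reduction}\label{sec:reduction}

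Let $\p$ be a prime with $\ord_\p\Delta\le1$. Then $\p$ is odd, the equation is minimal at $\p$, and the reduction has type $\mathrm I_0$ or $\mathrm I_1$ \cite[\S IV.9]{Sil94}. Hence every point of $E(K)$ has nonsingular reduction at $\p$, and $\ord_\p\Delta=\max(0,-\ord_\p j)$.

\subsection{Siegel's construction}

There are at most $4\cdot2^r$ cosets of $2E(K)$ in $E(K)$. Fix one, and let $\cC$ be the set of $S$-integral points in it with $y\ne0$. Assume that $\cC$ is nonempty.

\begin{lemma}\label{lem:siegel}
There is a Galois extension $M/K$ of degree at most $24$ containing the $e_i$, and for each $P=(x,y)\in\cC$ there are square roots $u_i\in M$ of $x-e_i$, with the following properties. Let $\Sigma$ be the set of places of $M$ above $S$, and put
\[
a:=u_1-u_2,\qquad b:=u_2-u_3,\qquad c:=a+b=u_1-u_3.
\]
\begin{enumerate}[label={\upshape(\roman*)}]
\item Each $\sigma\in\Gal(M/K)$ acts on $(u_1,u_2,u_3)$ by a signed permutation independent of $P$.
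\item The $u_i$ lie in $\cO_{M,\Sigma}$, and $abc$ divides $\Delta$ in this ring.
\item The ratio $t:=a/b$ determines $P$ up to sign, and $\hh(P)\ll h(t)+\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(x_0,y_0)\in\cC$ and square roots $u_i^0$ of $x_0-e_i$, and let $M=K(u_1^0,u_2^0,u_3^0)$. This field is Galois over $K$, and its degree is at most $6\cdot4$ because $u_1^0u_2^0u_3^0=\pm y_0$. By $2$-descent \cite[\S15]{Cas}, the element $(x-\theta)/(x_0-\theta)$ of $K[\theta]/(\theta^3+A\theta+B)$ is a square, say $\xi(\theta)^2$ with $\xi$ a polynomial over $K$. Setting $u_i=\xi(e_i)u_i^0$ gives (i).

The $u_i$ are $\Sigma$-integers since their squares are. The rest of (ii) follows from
\[
(u_i-u_k)(u_i+u_k)=e_k-e_i,\qquad \Delta=16\prod_{i<k}(e_i-e_k)^2.
\]
Substituting the first of these identities into $c=(u_1+u_2)-(u_2+u_3)$ and $2u_1=c+(u_1+u_3)$ gives
\[
c^2=(e_2-e_1)(1+t^{-1})-(e_3-e_2)(1+t),\qquad x=e_1+\frac{(c^2+e_3-e_1)^2}{4c^2}.
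\]
So $t$ determines $x$, and $h(x)\ll h(t)+\ell$. Finally, $\hh(P)\le\frac12h(x)+O(\ell)$ by \cite[Theorem 1.1]{Sil90}.
\end{proof}

\section{Counting integral points on a fixed curve}

\subsection{Points of large height}\label{sec:large}

We need Roth's theorem only for approximations to $0$, $\infty$ and $-1$. The following is a special case ($n=2$, $\varepsilon=1/3$) of \cite[Theorem 3.1]{EF}.

\begin{theorem}\label{thm:roth}
Let $\Sigma$ be a finite set of places of a number field $M$. For $w\in\Sigma$ choose a linear form $F_w\in\{X,Y,X+Y\}$ and a real number $\gamma_w\ge0$, with $\sum_w\gamma_w=7/3$. Then the number of points $(a:b)\in\mathbb{P}^1(M)$ satisfying $h(a:b)\ge\log64$ and
\[
\|F_w(a,b)\|_w\le\max(\|a\|_w,\|b\|_w)\exp\bigl(-\gamma_w\,h(a:b)\bigr)\qquad(w\in\Sigma)
\]
is bounded by an absolute constant.
\end{theorem}

\begin{proposition}\label{prop:large}
There is a constant $C_1$, independent of $S$ and $\cE$, such that the number of $P\in\cE(\cO_{K,S})$ with $\hh(P)>C_1\ell$ is $O(2^{168|S|}\,2^r)$.
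\end{proposition}

\begin{proof}
These points have $y\ne0$, so it suffices to show that each set $\cC$ contains $O(2^{168|S|})$ of them. By Lemma \ref{lem:siegel}(iii) we may choose $C_1$ so that they all satisfy $h(t)\ge3h(\Delta)+\log64$.

For $w\in\Sigma$ put
\[
m_w:=\max(\|a\|_w,\|b\|_w),\qquad \delta_w:=\log\frac{m_w}{\min(\|a\|_w,\|b\|_w,\|c\|_w)}\ge0.
\]
Since $a+b=c$, the product of the two largest of $\|a\|_w,\|b\|_w,\|c\|_w$ is at least $m_w^2/\max(1,\|2\|_w)$. Lemma \ref{lem:siegel}(ii) and the product formula give $\sum_{w\in\Sigma}\log m_w\ge h(t)$ and $\sum_{w\in\Sigma}\log\|abc\|_w\le h(\Delta)$. Therefore
\[
\sum_{w\in\Sigma}\delta_w\ge\sum_{w\in\Sigma}\bigl(3\log m_w-\log\|abc\|_w\bigr)-\log2\ge3h(t)-h(\Delta)-\log2\ge\tfrac83h(t).
\]

Now we round, following Mahler. Let $n=|\Sigma|\le24|S|$. The nonnegative integers $\lfloor3n\delta_w/h(t)\rfloor$ have sum at least $7n$. Decrease them to nonnegative integers $k_w$ with sum exactly $7n$. Then $(a:b)$ solves the system in Theorem \ref{thm:roth} with $\gamma_w=k_w/(3n)$ and suitable forms $F_w$. The number of such systems is at most
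\[
3^n\binom{8n}{n}\le(24e)^n\le2^{7n}\le2^{168|S|}.
\]
Each has $O(1)$ solutions, and each solution comes from at most two points of $\cC$.
\end{proof}

\subsection{Points of small height}\label{sec:small}

The argument here is a coarse version of the slicing in \cite[\S3]{HV}, with no slicing at the primes that divide $\Delta$ only once. Any packing bound with base less than $2$ is enough, so we use an elementary one based on an inequality of Blichfeldt \cite{Bli}.

\begin{lemma}\label{lem:packing}
If $z_1,\dots,z_N$ lie in the closed unit ball of $\R^r$ and $|z_i-z_k|^2\ge5/6$ for $i\ne k$, then $N\le50\cdot1.9^r$.
\end{lemma}

\begin{proof}
Assume $r\ge1$. If $n$ of the points satisfy $|z_i-z|^2\le2/5$ for some $z$, then, summing over these points,
\[
\frac56\binom n2\le\sum_{i<k}|z_i-z_k|^2\le n\sum_i|z_i-z|^2\le\frac25n^2,
\]
so $n\le25$. Thus no point lies in more than $25$ of the half-balls $\{z_i+z:|z|^2\le2/5,\ z\cdot z_i\le0\}$. They all lie in the ball $|z|^2\le7/5$, and comparing volumes gives $N/2\le25\,(7/2)^{r/2}\le25\cdot1.9^r$.
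\end{proof}

Write $\hh=\sum_v\lambda_v$ on $E(K)\setminus\{O\}$, where $\lambda_v$ is the N\'eron local height of \cite[Chapter VI]{Sil94}, scaled to match $\|\cdot\|_v$. Put $L_v:=\log^+\|j\|_v$, so that $\sum_vL_v=J-1$. By \S\ref{sec:reduction} and \cite[Theorem VI.4.1]{Sil94},
\begin{equation}\label{eq:good}
\lambda_v(P)=\tfrac12\log^+\|x(P)\|_v+\tfrac1{12}L_v\qquad\text{if $v$ is finite and $\ord_v\Delta\le1$.}
\end{equation}
The next lemma collects what we need at the other places. In it, $O_v(1)$ denotes a quantity that is absolutely bounded for infinite $v$ and zero for finite $v$.

\begin{lemma}\label{lem:local}
For each place $v$ there are a homomorphism $\alpha_v\colon E(K)\to\R/\Z$ and a function $\mu_v\ge0$ on $E(K)\setminus\{O\}$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\lambda_v(P)=\mu_v(P)+\bigl(\frac1{12}-\frac12\beta(1-\beta)\bigr)L_v+O_v(1)$, where $\beta\in[0,\frac12]$ is the distance from $\alpha_v(P)$ to $0$;
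\item $\mu_v(P-Q)\ge\min(\mu_v(P),\mu_v(Q))-O_v(1)$ for $P\ne Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rescaling, we may work with the absolute value $|\cdot|$ on $\overline{K}_v$ that extends the usual one on $\Q$. The function $\lambda_v$ is unaffected by changing the equation or extending the field \cite[Theorem VI.1.1]{Sil94}.

Suppose that $v$ is finite and $|j|\le1$. Over an extension, $E$ has an equation with good reduction, and $\lambda_v=\frac12\log^+|x'|$ in its coordinates. Take $\alpha_v=0$ and $\mu_v=\lambda_v$. Then (ii) holds because each set $\{\mu_v\ge\text{const}\}\cup\{O\}$ is a subgroup.

In all other cases $E(\overline{K}_v)\cong\overline{K}_v^\times/q^\Z$ with $\log|1/q|=L_v+O_v(1)$, where for infinite $v$ we take $|q|\le e^{-\pi\sqrt3}<1/9$. Represent $P$ by $u$ with $|q|^{1/2}<|u|\le|q|^{-1/2}$, and set
\[
\alpha_v(P):=\frac{\log|u|}{\log|q|}\bmod\Z,\qquad \mu_v(P):=\log^+\frac1{|1-u|}.
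\]
For $|u|\le1$, \cite[Theorems VI.3.4 and VI.4.2]{Sil94} give
\[
\lambda_v(P)=\Bigl(\frac1{12}-\frac{\beta(1-\beta)}2\Bigr)\log|1/q|-\log|1-u|-\sum_{n\ge1}\log|(1-q^nu)(1-q^n/u)|.
\]
The series is $O_v(1)$ and $-\log|1-u|=\mu_v(P)+O_v(1)$, which proves (i). If $|u|>1$, apply this to $-P$: the function $\lambda_v$ is even, and inverting $u$ changes $\log^+(1/|1-u|)$ by $O_v(1)$.

For (ii), let $u'$ represent $Q$ and put $\delta=\max(|1-u|,|1-u'|)$. We may assume that $\delta<1$ if $v$ is finite and $\delta<1/2$ if $v$ is infinite, since otherwise (ii) is trivial. Then $u/u'$ is the representative of $P-Q$, and $|1-u/u'|$ is at most $\delta$ or $4\delta$ respectively.
\end{proof}

\begin{proposition}\label{prop:small}
The number of $P\in\cE(\cO_{K,S})$ with $\hh(P)\le C_1\ell$ is $O(2^{29|S|}\,1.9^r\,W)$.
\end{proposition}

\begin{proof}
Let $T=S\cup\{\p:\p^2\mid\Delta\}$ and $s=|T|\le|S|+\omega$. For $P$ as in the statement, put
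\[
m(P):=\frac J{12}+\sum_{v\in T}\mu_v(P).
\]
By \eqref{eq:good} and Lemma \ref{lem:local}(i),
\[
m(P)-J/8-O(1)\le\hh(P)\le m(P)+O(1).
\]
In particular $J/12\le m(P)\ll\ell$.

Let $C_2$ be a large constant. If $m(P)\le C_2$, then $h(j)$ and $\hh(P)$ are bounded. There are $O(1)$ such values of $j\in K$, and for each we fix a curve over $K$ with that invariant. The curve $E$ becomes isomorphic to one of these over an extension of degree at most $6$. Northcott's theorem on the fixed curves now shows that there are $O(1)$ points with $m(P)\le C_2$.

The other values of $m(P)$ are covered by $O(\ell/J)$ intervals $[z,\frac{21}{20}z]$ with $z\ge C_2$. Fix one. Cut $\R/\Z$ into $120$ equal arcs, and sort the points with $m(P)$ in this interval by recording, for each $v\in T$, the arc containing $\alpha_v(P)$ and the integer $\lfloor20s\,\mu_v(P)/z\rfloor$. These integers are nonnegative with sum at most $21s$, so there are at most $120^s\binom{22s}{s}\le2^{29s}$ classes.

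Let $P\ne Q$ lie in one class. For $v\in T$, the element $\alpha_v(P-Q)$ is within $1/120$ of $0$, and $|\mu_v(P)-\mu_v(Q)|\le z/(20s)$. For $v\notin T$ we have $\lambda_v(P-Q)\ge L_v/12$ by \eqref{eq:good}. Hence Lemma \ref{lem:local} gives
\[
\hh(P-Q)\ge\frac{19}{20}\cdot\frac J{12}+\sum_{v\in T}\mu_v(P)-\frac z{20}-O(1)\ge\frac{18}{20}z-O(1),
\]
whereas $\hh(P)\le\frac{21}{20}z+O(1)$. Since $18/21>5/6$, for $C_2$ large we can rescale and apply Lemma \ref{lem:packing} in the Euclidean space $(E(K)\otimes\R,\hh)$. So each class has at most $50\cdot1.9^r$ points, and the total is $O(2^{29s}\,1.9^r\,\ell/J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
Add the bounds of Propositions \ref{prop:large} and \ref{prop:small}.
\end{proof}

\subsection{Bounds from the unit equation}\label{sec:unit}

For Theorem \ref{thm:uniform} we combine Lemma \ref{lem:siegel} with the following theorem of Evertse.

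\begin{theorem}[{\cite[Theorem 1]{Eve}}]\label{thm:evertse}
Let $\Sigma$ be a finite set of places of a number field $M$ that includes the infinite ones, and let $a_1,a_2\in M^\times$. The equation $a_1\xi_1+a_2\xi_2=1$ has at most $3\cdot7^{[M:\Q]+2|\Sigma|}\le3\cdot7^{4|\Sigma|}$ solutions in $\Sigma$-units $\xi_1,\xi_2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
For $P\in\cC$ and a place $w\notin\Sigma$ of $M$, call the six numbers $\ord_w(u_i\pm u_k)$, $i<k$, the \emph{pattern} of $P$ at $w$. The patterns at all $w\notin\Sigma$ determine $a/c$ and $b/c$ up to $\Sigma$-units, and $a/c+b/c=1$. By Theorem \ref{thm:evertse} and Lemma \ref{lem:siegel}(iii), at most $6\cdot7^{96|S|}$ points of $\cC$ share all their patterns.

(i) We claim that the pattern at $w$ is independent of $P$ if $w$ lies above a prime $\p$ with $\ord_\p\Delta\le1$. If $e_i\not\equiv e_k\pmod w$, then $u_i\pm u_k$ are both units at $w$. Suppose instead that $e_i\equiv e_k$. Then $\ord_\p\Delta=1$, the reduction has a node at $(e_i,0)$, and no other pair of roots is congruent. As $K(\sqrt\Delta)/K$ ramifies at $\p$, some element $\sigma$ of the inertia group of $w$ permutes the roots oddly. It acts trivially modulo $w$, so it swaps $e_i$ and $e_k$.

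By Lemma \ref{lem:siegel}(i), $\sigma u_i=\epsilon u_k$ with a sign $\epsilon$ independent of $P$, and so $u_i\equiv\epsilon u_k\pmod w$. By \S\ref{sec:reduction}, $P$ does not reduce to the node, so $u_i+\epsilon u_k\equiv2u_i$ is a unit at $w$. It follows that $\ord_w(u_i-\epsilon u_k)=\ord_w(e_i-e_k)$, which proves the claim. Allowing for the points with $y=0$, we get
\[
|\cE(\cO_{K,S})|\le3+4\cdot2^r\cdot6\cdot7^{96|S|}\le2^r\,7^{96|S|+2}.
\]

(ii) Let $S$ consist of $\infty$, $2$, $3$ and the primes $p$ with $4\lfloor\frac12\ord_p\Delta\rfloor+1>7^{96}$. Let $p\notin S$ have $\nu:=\ord_p\Delta\ge2$. By Lemma \ref{lem:siegel}(i), the pattern at one place $w\mid p$ determines the patterns at all of them. So it suffices to show that there are at most $4\lfloor\nu/2\rfloor+1$ patterns at $w$.

Regard $w$ as a valuation with $w(p)=1$, and number the roots so that
\[
k_1:=w(e_1-e_2)\ \ge\ k_0:=w(e_1-e_3)=w(e_2-e_3).
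\]
Then $\nu=4k_0+2k_1$. Put $n:=\min(w(x-e_1),w(x-e_2))\in[0,k_1]$. The two numbers $w(u_i\pm u_k)$ have sum $w(e_i-e_k)$. The smaller is $\min(w(u_i),w(u_k))$, which is $n/2$ for the pair $\{1,2\}$ and $\min(n,k_0)/2$ for the other pairs. Hence a given $n$ allows one pattern if $n=k_1$, and at most two if $k_0\le n<k_1$. If $n<k_0$ it allows at most four, fixed by the residues $\pm1$ of $u_2/u_1$ and $u_3/u_1$.

If $n<k_1$, then $n$ is an integer. Indeed $n=w(x-\bar e)$, where $\bar e\in\Q_p$ is $(e_1+e_2)/2$ if $k_1>k_0$, and $(e_1+e_2+e_3)/3=0$ if $k_1=k_0$. So for $k_0=0$ there are at most $2\lceil\nu/2\rceil+1\le4\lfloor\nu/2\rfloor+1$ patterns. For $k_0>0$ the prime $p$ divides $A$ and $B$, so $k_0\ge1/3$ and $k_1=\nu/2-2k_0<\lfloor\nu/2\rfloor$. There are then at most $4\lceil k_1\rceil+1\le4\lfloor\nu/2\rfloor+1$ patterns.
\end{proof}

\section{Bounding the moments}

It remains to average $5^r$ and a power of $W$. For $(A,B)\in\Funiv$, let $\af$ be the integral ideal whose inverse is $\{\gamma\in K:\gamma^4A,\gamma^6B\in\cO_K\}$. The height $\widetilde H(E):=H(A,B)/\Nm\af\ge1$ depends only on the $K$-isomorphism class of $E$. The next theorem is due to Bhargava and Shankar \cite{BS} over $\Q$, and to Bhargava, Shankar and Wang in general.

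\begin{theorem}[{\cite[Theorem 4]{BSW}}]\label{thm:selmer}
Over the isomorphism classes of elliptic curves $E/K$, ordered by $\widetilde H$, the average of $|\Sel_5(E)|$ is $6$.
\end{theorem}

\subsection{Averaging the rank}

Let $d=[K:\Q]$ and let $X$ be large. By Dirichlet's unit theorem, for a suitable constant $C_3$ every member of $\Funiv^{\le X}$ has a representative in the box
\[
\cB:=\{(A,B)\in\cO_K^2:\ \Delta\ne0,\ |\sigma A|\le C_3X^{4/d},\ |\sigma B|\le C_3X^{6/d}\text{ for all }\sigma\},
\]
which has $O(X^{10})$ elements. Conversely, there are $\gg X^{10}$ pairs with $\Delta\ne0$, $\frac12X^{4/d}\le|\sigma A|\le X^{4/d}$ and $|\sigma B|\le X^{6/d}$ for all $\sigma$. Each is identified with $O(1)$ of the others, since a unit relating two of them has bounded conjugates. Thus $|\Funiv^{\le X}|\asymp X^{10}$.

The class group is finite, so every elliptic curve over $K$ has a model with $\Nm\af\ll1$. Hence $O(Y^{10})$ isomorphism classes have $\widetilde H\le Y$. A member of $\Funiv$ is determined by its isomorphism class and the ideal $\af$. Since $5^r\le|\Sel_5(E)|$, Theorem \ref{thm:selmer} gives
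\begin{equation}\label{eq:rank}
\sum_{\cE\in\Funiv^{\le X}}5^r\ll\sum_{\af}\Bigl(\frac X{\Nm\af}\Bigr)^{10}\ll X^{10}.
\end{equation}

\subsection{Averaging the weight}

To control $\omega$ we pass to a small divisor of $\Delta$. This device is standard for divisor sums \cite{Lan}, and a version of it is used in \cite[\S4]{AH}.

\begin{lemma}\label{lem:weight}
For every $k>0$ we have $\sum_{\cB}W^k\ll_kX^{10}$.
\end{lemma}

\begin{proof}
Since $W^k\le\tau^\omega+(\ell/J)^{2k}$ with $\tau=2^{58k}$, we may treat these two terms separately.

Among the $\omega$ primes whose squares divide $\Delta$, take the $\lfloor\omega/3\rfloor$ of smallest norm, and let $\df$ be their product. Then $(\Nm\df)^6\le|\Nm\Delta|\ll X^{12}$. So, with $\df$ running over squarefree ideals,
\[
\tau^\omega\le\tau^2\sum_{\substack{\df^2\mid\Delta\\ \Nm\df\ll X^2}}\ \prod_{\p\mid\df}\tau^3.
\]
For $\p\nmid6$, at most $3(\Nm\p)^2$ pairs $(A,B)$ modulo $\p^2$ satisfy $\p^2\mid\Delta$. Indeed, each $A$ prime to $\p$ allows at most two values of $B$, and $\p\mid A$ forces $\p\mid B$. The primes dividing $6$ cost only a constant factor.

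Distinct elements of $\cO_K$ that are congruent modulo $\df^2$ differ by at least $(\Nm\df)^{2/d}$ in some embedding. As $(\Nm\df)^2\ll X^4$, each residue class of pairs modulo $\df^2$ therefore contains $O(X^{10}/(\Nm\df)^4)$ elements of $\cB$. By the Chinese remainder theorem,
\[
\sum_{\cB}\tau^\omega\ll\tau^2X^{10}\prod_\p\Bigl(1+\frac{3\tau^3}{(\Nm\p)^2}\Bigr)\ll_kX^{10}.
\]

For the second term, note that $\ell\ll\log X$ on $\cB$, so $\ell/J\ll1$ unless $h(j)\le\frac1d\log X$. By Schanuel's theorem \cite{Sch} there are $O(X^2)$ such $j\in K$. Each arises from $O(X^6)$ pairs in $\cB$: if $j\ne1728$ then $B$ determines $A^3$, and if $j=1728$ then $B=0$. Hence $\sum_\cB(\ell/J)^{2k}\ll_kX^{10}+X^8(\log X)^{2k}\ll_kX^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
If $W\le(20/19)^r$, then $1.9^rW\le2^r$. Otherwise $W>1$ and $1.9^r\le W^{13}$, because $(20/19)^{13}>1.9$. As $14\log_25<33$, Theorem \ref{thm:additive} gives in either case
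\[
|\cE(\cO_{K,S})|^\kappa\ll2^{168|S|\kappa}\bigl(5^r+W^{33}\bigr)\qquad(0<\kappa\le\log_25).
\]
Sum this over representatives in $\cB$ of the members of $\FF^{\le X}$. By \eqref{eq:rank} and Lemma \ref{lem:weight} the sum is $O(2^{168|S|\kappa}X^{10})$, while $|\FF^{\le X}|\gg_\FF X^{10}$ for large $X$.
\end{proof}

\begin{thebibliography}{BSW26}

\bibitem[AH18]{AH}
L.~Alp\"oge and W.~Ho, \emph{The second moment of the number of integral points on elliptic curves is bounded}, arXiv:1807.03761.

\bibitem[Alp14]{Alp}
L.~Alp\"oge, \emph{The average number of integral points on elliptic curves is bounded}, arXiv:1412.1047.

\bibitem[Bli29]{Bli}
H.~F. Blichfeldt, \emph{The minimum value of quadratic forms, and the closest packing of spheres}, Math. Ann. \textbf{101} (1929), 605--608.

\bibitem[BS13]{BS}
M.~Bhargava and A.~Shankar, \emph{The average size of the 5-Selmer group of elliptic curves is 6, and the average rank is less than 1}, arXiv:1312.7859.

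\bibitem[BSW26]{BSW}
M.~Bhargava, A.~Shankar, and X.~Wang, \emph{Geometry-of-numbers methods over global fields II: Coregular representations}, arXiv:2604.16978.

\bibitem[Cas91]{Cas}
J.~W.~S. Cassels, \emph{Lectures on elliptic curves}, London Math. Soc. Student Texts 24, Cambridge University Press, 1991.

\bibitem[CLT05]{CLT}
W.-C. Chi, K.~F. Lai, and K.-S. Tan, \emph{Integer points on elliptic curves}, Pacific J. Math. \textbf{222} (2005), 237--252.

\bibitem[EF13]{EF}
J.-H. Evertse and R.~G. Ferretti, \emph{A further improvement of the Quantitative Subspace Theorem}, Ann. of Math. (2) \textbf{177} (2013), 513--590.

\bibitem[ES86]{ES}
J.-H. Evertse and J.~H. Silverman, \emph{Uniform bounds for the number of solutions to $Y^n=f(X)$}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 237--248.

\bibitem[Eve84]{Eve}
J.-H. Evertse, \emph{On equations in $S$-units and the Thue--Mahler equation}, Invent. Math. \textbf{75} (1984), 561--584.

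\bibitem[GS95]{GS}
R.~Gross and J.~H. Silverman, \emph{$S$-integer points on elliptic curves}, Pacific J. Math. \textbf{167} (1995), 263--288.

\bibitem[HV06]{HV}
H.~A. Helfgott and A.~Venkatesh, \emph{Integral points on elliptic curves and 3-torsion in class groups}, J. Amer. Math. Soc. \textbf{19} (2006), 527--550.

\bibitem[Lan89]{Lan}
B.~Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. \textbf{21} (1989), 366--368.

\bibitem[Sch79]{Sch}
S.~H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem[Sie26]{Sie}
C.~L. Siegel (under the name X), \emph{The integer solutions of the equation $y^2=ax^n+bx^{n-1}+\cdots+k$}, J. London Math. Soc. \textbf{1} (1926), 66--68.

\bibitem[Sil87]{Sil87}
J.~H. Silverman, \emph{A quantitative version of Siegel's theorem: integral points on elliptic curves and Catalan curves}, J. Reine Angew. Math. \textbf{378} (1987), 60--100.

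\bibitem[Sil90]{Sil90}
J.~H. Silverman, \emph{The difference between the Weil height and the canonical height on elliptic curves}, Math. Comp. \textbf{55} (1990), 723--743.

\bibitem[Sil94]{Sil94}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\end{thebibliography}

\end{document}
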